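\documentclass[a4paper,11pt]{article}
\title{\bf{Derived equivalences and four dimensional crepant small resolutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\Supp}{\mathop{\rm Supp}\nolimits}
\newcommand{\Sing}{\mathop{\rm Sing}\nolimits}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\td}{\mathop{\rm td}\nolimits}
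\newcommand{\length}{\mathop{\rm length}\nolimits}
\newcommand{\sHom}{\mathcal{H}om}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\newtheorem{sstep}{Step}

\begin{document}
\maketitle

\begin{abstract}
We study the Bondal-Orlov conjecture for four dimensional crepant small resolutions, with no restriction on the exceptional fibers. To any two such resolutions we attach a canonical Fourier-Mukai functor, and show that its failure to be an equivalence is concentrated in one cohomological degree. Hence it is an equivalence if and only if it preserves one Euler characteristic. Under a purity condition on the fiber product, we obtain an inequality between two intersection numbers, in which equality holds exactly when the fiber product gives a derived equivalence.
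\end{abstract}

\section{Introduction}

A.~Bondal and D.~Orlov~\cite{BO} conjectured that smooth varieties related by a flop have equivalent derived categories. In dimension three this is a theorem of T.~Bridgeland~\cite{Br2}, and J.-C.~Chen~\cite{Ch} identified the kernel with the structure sheaf of the fiber product. From dimension four on, the conjecture is open; see~\cite{Ha} for a recent account. Here we show that in dimension four it is a numerical question whether the fiber product gives an equivalence.

\subsection{Crepant small resolutions}

Let $Y$ be a normal Gorenstein projective fourfold over $\mathbb{C}$. A \textit{crepant small resolution} of $Y$ is a birational morphism from a smooth projective variety whose exceptional locus has codimension at least two. We fix two of them,
$$X\stackrel{f}{\lr}Y\stackrel{g}{\longleftarrow}W,$$
for example the two sides of a flop. We denote by $Z=X\times_Y W$ the scheme theoretic fiber product, by $p\colon Z\to X$ and $q\colon Z\to W$ the projections, and by $\Gamma\subset Z$ the closure of the graph of $W\dashrightarrow X$.

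Unlike in dimension three, finitely many fibers may contain surfaces. Two surfaces $E\subset X$ and $E'\subset W$ over the same point give a component $E\times E'$ of $Z$, of the same dimension as $\Gamma$. So the four dimensional cycle of $Z$ has the form
$$[Z]=[\Gamma]+\sum m_{E,E'}[E\times E'],\qquad m_{E,E'}\ge 1.$$
The fibers may be reducible and non-reduced, and no classification of them is known.

\subsection{Viewpoint from stability conditions}

Y.~Toda~\cite{To} described the space of stability conditions of a three dimensional crepant small resolution as a union of chambers, glued along their walls by the equivalences with kernel $\oO_Z$. He assumed that some hyperplane section through the singular point has smooth pull-back. Y.~Hirano and M.~Wemyss~\cite{HW} removed this assumption.

To extend this picture to fourfolds, one must first know when $\oO_Z$ gives an equivalence. The three dimensional theory relies on the fibers being curves, and on a general hyperplane section being a rational double point. Neither has a direct analogue: in Section 5 we give a fourfold with a crepant small resolution for which no hyperplane section through a certain point defines a log canonical pair.

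\subsection{Viewpoint from minimal model theory}

Birational minimal models are connected by flops~\cite{Ka2}, so flops are the basic case of the conjecture that $K$-equivalence implies derived equivalence~\cite{Ka1}. The known results in higher dimensions use additional structure:
\begin{itemize}
\item one dimensional fibers over a double point~\cite{VdB}, \cite{BB};
\item an explicit local model, as for Mukai flops~\cite{Ka1}, \cite{Na1};
\item a symplectic form~\cite{Kal};
\item a variation of GIT quotients~\cite{HL}, \cite{BFK}.
\end{itemize}
The closest general result on two dimensional fibers is that of Y.~Toda and H.~Uehara~\cite{TU}. Over an affine base, they construct a tilting bundle provided $R^2f_{\ast}L^{-1}=0$ for some globally generated ample line bundle $L$. In dimension eight, $\oO_Z$ need not give an equivalence~\cite{Na2}.

An equivalence preserves the Euler form
$$\chi(F,G)=\sum_i(-1)^i\dim\Ext^i(F,G).$$
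This is normally used only as an obstruction, as in the recent counterexamples~\cite{ZZ} to the inequality part of the DK conjecture. In our situation it is also sufficient.

\subsection{The main results}

There is a largest closed subscheme $\Gamma\subset Z^{\flat}\subset Z$ with $q_{\ast}\oO_{Z^{\flat}}=\oO_W$ (Lemma~\ref{flat}). It equals $Z$ if $Z$ is reduced, and also if $\oO_Z$ is the kernel of an equivalence. Let
$$\Phi\colon D^b(W)\lr D^b(X)$$
be the Fourier-Mukai functor with kernel $\oO_{Z^{\flat}}$. Our first theorem applies to every pair of crepant small resolutions.

\begin{thm}\label{main1}
Let $M$ be an ample line bundle on $W$. For all sufficiently large and divisible $k$, we have
$$\chi\bigl(\Phi(M^k),\Phi(M^k)\bigr)\ \ge\ \chi(\oO_W),$$
and equality holds if and only if $\Phi$ is an equivalence. In particular, $\Phi$ is an equivalence if and only if it preserves the Euler form.
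\end{thm}

We say that $Z$ is \textit{pure} if all its associated points have dimension four, and $p_{\ast}\oO_Z=\oO_X$, $q_{\ast}\oO_Z=\oO_W$. This holds if $Z$ is reduced and equidimensional, but it also allows $m_{E,E'}>1$. In the pure case only the cycle $[Z]$ matters.

\begin{thm}\label{main2}
Assume that $Z$ is pure. For an ample line bundle $M$ on $W$, put
$$\alpha=p_{\ast}\bigl(q^{\ast}c_1(M)^2\cap[Z]\bigr)\in H^4(X,\mathbb{Z}).$$
Then $\alpha^2\ge c_1(M)^4$, and equality holds if and only if $\oO_Z$ is the kernel of an equivalence $D^b(W)\to D^b(X)$.
\end{thm}

In particular, if $Z$ is pure and $[Z]$ acts as an isometry on $H^4$, then $X$ and $W$ are derived equivalent.

Since both criteria are numerical, they pass to degenerations. By a \textit{family of diagrams} we mean morphisms $\mathcal{X}\to\mathcal{Y}\leftarrow\mathcal{W}$ of flat projective schemes over a smooth connected curve $T$, all of whose fibers $X_t\to Y_t\leftarrow W_t$ are as above.

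\begin{cor}\label{main3}
Take a family of diagrams and a point $0\in T$.

(i) Assume that $\mathcal{X}\times_{\mathcal{Y}}\mathcal{W}$ is flat over $T$. If $\oO_{Z_t}$ gives an equivalence for one $t\in T$, then it does so for every $t\in T$.

(ii) Assume that $Z_0$ is pure and that $[Z_0]$ is the specialization of $[Z_t]$. If $W_t\to Y_t$ has no two dimensional fiber for general $t$, then $\oO_{Z_0}$ gives an equivalence.
\end{cor}

These results fall short of the Bondal-Orlov conjecture in dimension four. We do not prove that equality holds for every flop, nor that $Z$ is always pure. A strict inequality would exclude this kernel only, and not an equivalence by some other kernel.

Two ideas in the proof have earlier sources. The splitting in Lemma~\ref{split} is a geometric form of the argument with invertible quantum dimensions of N.~Carqueville and I.~Runkel~\cite{CR}. The use of depth and Calabi-Yau duality to control self-extensions follows O.~Iyama and M.~Wemyss~\cite{IW}, who treat non-commutative crepant resolutions.

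\section{Generalities}

We write $D^b(X)$ for the bounded derived category of coherent sheaves, $H^i$ for cohomology sheaves, and $\pi_X$, $\pi_W$ for the projections from $X\times W$. Pull-backs of line bundles to $Z$ or to $X\times W$ are omitted from the notation.

Since $f$ is small, $\omega_X=f^{\ast}\omega_Y$ and $Y$ has terminal, hence rational, singularities. Thus
$$\dR f_{\ast}\oO_X=\oO_Y,\qquad f^{!}\oO_Y=\oO_X.$$
The fibers of $f$ have dimension at most two, $f$ is an isomorphism outside $\Sing Y$, and $\dim\Sing Y\le1$. The same holds for $g$. The lemmas of this section and the next are proved in Section 6.

\subsection{Adjoints of Fourier-Mukai functors}

In this section $\Gamma\subset Z'\subset Z$ is any closed subscheme, and $\Phi$ is the functor with kernel $\oO_{Z'}$. Its right adjoint $\Psi$ is again of Fourier-Mukai type. Both functors are linear over $Y$ and commute with restriction to open subsets of $Y$.

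\begin{lem}\label{split}
The functor $\Psi$ is also a left adjoint of $\Phi$. The kernel of $\Psi\Phi$ decomposes as $\oO_{\Delta}\oplus\tT$, where the unit of the adjunction is the inclusion of $\oO_{\Delta}$, and $\tT$ is supported on the part of $W\times_YW$ over $\Sing Y$. If $\tT=0$, then $\Phi$ is an equivalence.
\end{lem}

Let $\Theta$ be the functor with kernel $\tT$, so that $\Psi\Phi\cong\mathrm{id}\oplus\Theta$.

\begin{defi}
For $F,G\in D^b(W)$, we define
$$J(F,G)=\dR g_{\ast}\dR\sHom(F,\Theta G)\in D^b(Y).$$
\end{defi}

By adjunction we have
\begin{align}\label{dec}
\dR f_{\ast}\dR\sHom(\Phi F,\Phi G)\cong \dR g_{\ast}\dR\sHom(F,G)\oplus J(F,G),
\end{align}
and the inclusion of the first summand is induced by $\Phi$.

\begin{lem}\label{dual}
Let $A$ be the completed local ring of $Y$ at a point, not necessarily closed. Then
$$\dR\Hom_A(J(F,G)\otimes A,\,A)\cong J(G,F)\otimes A.$$
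\end{lem}

\section{Geometry of the fiber product}

\subsection{The subscheme $Z^{\flat}$}

Let $\Gamma\subset Z'\subset Z$ be a closed subscheme. As $W$ is normal, $q_{\ast}\oO_{\Gamma}=\oO_W$. So restriction to $\Gamma$ gives a decomposition
$$q_{\ast}\oO_{Z'}=\oO_W\oplus\hH(Z'),$$
where $\hH(Z')$ is supported over $\Sing Y$.

\begin{defi}
Put $Z^{(0)}=Z$, and let $Z^{(i+1)}\subset Z^{(i)}$ be defined by the image of $q^{\ast}\hH(Z^{(i)})\to\oO_{Z^{(i)}}$. This decreasing sequence is eventually constant, and we denote its final term by $Z^{\flat}$. We write $\bB\subset\oO_Z$ for the ideal of $Z^{\flat}$.
\end{defi}

\begin{lem}\label{flat}
(i) We have $R^ip_{\ast}\oO_Z=R^iq_{\ast}\oO_Z=0$ for $i>0$.

(ii) We have $\dR q_{\ast}\oO_{Z^{\flat}}=\oO_W$, and $Z^{\flat}$ contains every $Z'$ as above with $\hH(Z')=0$.

(iii) If $Z$ is reduced, or if $\oO_Z$ is the kernel of an equivalence, then $p_{\ast}\oO_Z=\oO_X$ and $q_{\ast}\oO_Z=\oO_W$.
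\end{lem}

From now on $\Phi$ has kernel $\oO_{Z^{\flat}}$. By (ii) and the projection formula, there is an isomorphism of functors
\begin{align}\label{push}
\dR f_{\ast}\circ\Phi\cong\dR g_{\ast}.
\end{align}

\subsection{Images of ample line bundles}

Replacing $M$ by a multiple, we assume that it is very ample. We put
$$S_k=g_{\ast}M^k,\qquad P_k=\Phi(M^k),\qquad B_k=p_{\ast}(\bB\otimes M^k),\qquad \nN_k=H^{-1}(\dL f^{\ast}S_k).$$

\begin{lem}\label{ample}
There are an integer $k_0>0$ and a line bundle $L$ on $X$ such that the following hold for all $k,l\ge k_0$.

(i) We have $\dR g_{\ast}M^k=S_k$. The object $P_k$ is a sheaf, and there is an exact sequence
$$0\lr B_k\lr f^{\ast}S_k\lr P_k\lr0,$$
whose surjection is adjoint to the isomorphism $S_k\cong\dR f_{\ast}P_k$ given by (\ref{push}).

(ii) We have $f_{\ast}\sHom(B_k,P_l)=0$.

(iii) The sheaf $\nN_k\otimes L$ is globally generated.
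\end{lem}

\section{The Euler form and derived equivalences}

Here we prove Theorem~\ref{main1}. We write $J_{k,l}=J(M^k,M^l)$.

\subsection{Concentration in degree two}

\begin{prop}\label{middle}
For $k,l\ge k_0$, we have $H^i(J_{k,l})=0$ for $i\neq2$. The sheaves $H^2(J_{k,l})$ and $H^2(J_{l,k})$ have the same finite length.
\end{prop}

\textit{Proof}. The statement is local on $Y$. We restrict everything over an affine open subset $\Spec R\subset Y$, keeping the same notation.

\begin{step}
We have $H^i(J_{k,l})=0$ for $i\le1$.
\end{step}

The functors $\Phi$ and $\dR f_{\ast}$ give maps
$$\Ext^i_W(M^k,M^l)\stackrel{a_i}{\lr}\Ext^i_X(P_k,P_l)\stackrel{b_i}{\lr}\Ext^i_R(S_k,S_l).$$
By (\ref{dec}), $a_i$ is injective with cokernel $H^i(J_{k,l})$. By (\ref{push}), $b_ia_i$ is the map induced by $\dR g_{\ast}$.

On $X$, consider the distinguished triangle
$$N\lr\dL f^{\ast}S_k\lr P_k.$$
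By Lemma~\ref{ample} (i), $N$ lies in degrees $\le0$, with $H^0(N)=B_k$ and $H^{-1}(N)=\nN_k$. Since $\Ext^i_X(\dL f^{\ast}S_k,P_l)=\Ext^i_R(S_k,S_l)$, we get a long exact sequence
\begin{align}\label{les}
\cdots\to\Ext^{i-1}_X(N,P_l)\to\Ext^i_X(P_k,P_l)\stackrel{b_i}{\to}\Ext^i_R(S_k,S_l)\to\Ext^{i}_X(N,P_l)\to\cdots.
\end{align}
The group $\Ext^j_X(N,P_l)$ vanishes for $j<0$ because $P_l$ is a sheaf, and for $j=0$ by Lemma~\ref{ample} (ii). Hence $b_i$ is injective for $i\le1$.

On $W$, consider the distinguished triangle
$$N'\lr\dL g^{\ast}S_k\lr M^k.$$
As $M^k$ is globally generated, $N'$ lies in degrees $\le0$. As $g$ is small, its cohomology sheaves are supported in codimension at least two. Since $W$ is smooth and $M^l$ is locally free, it follows that $\Ext^j_W(N',M^l)=0$ for $j\le1$. The analogue of (\ref{les}) now shows that
\begin{align}\label{ba}
b_ia_i\mbox{ is bijective for }i\le1,\mbox{ and injective for }i=2.
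\end{align}
Together with the injectivity of $b_i$, this shows that $a_i$ is surjective for $i\le1$.

\begin{step}
The complex $J_{k,l}$ has finite support and is concentrated in degree two.
\end{step}

Take a generic point of $\Supp J_{k,l}\cup\Supp J_{l,k}$, and let $A$ be the completed local ring at this point. It is Gorenstein of dimension $h\le4$, and over $A$ both complexes have cohomology of finite length. On modules of finite length, $\Ext^j_A(-,A)$ vanishes for $j\neq h$, and $\Ext^h_A(-,A)$ is an exact duality preserving length. So Lemma~\ref{dual} gives
$$\length H^i(J_{l,k}\otimes A)=\length H^{h-i}(J_{k,l}\otimes A).$$
If this number is non-zero, then Step 1 gives $i\ge2$ and $h-i\ge2$. Hence $h=4$ and $i=2$. In particular the point is closed, and all the assertions follow. $\quad\square$

\begin{rmk}\emph{For threefolds the same argument has $h\le3$, and so gives $J_{k,l}=0$. This recovers the derived equivalence of~\cite{Br2} for small resolutions.}
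\end{rmk}

\subsection{Proof of Theorem~\ref{main1}}

Consider the polynomial
\begin{align}\label{poly}
j(k,l)=\chi(P_k,P_l)-\chi(M^{l-k})=\chi\bigl(W\times W,\ \tT\otimes(M^l\boxtimes M^{-k})\bigr).
\end{align}
Here the first factor of $W\times W$ is the source of $\Theta$. By (\ref{dec}) and Proposition~\ref{middle},
$$j(k,l)=\length H^2(J_{k,l})=j(l,k)\qquad(k,l\ge k_0).$$
In particular $j(k,k)\ge0$, which is the asserted inequality. If $\Phi$ is an equivalence, then $j=0$.

For the converse, fix $k\ge k_0$, and push $\tT\otimes(\oO_W\boxtimes M^{-k})$ forward to the first factor. The resulting object $K_k\in D^b(W)$ satisfies
$$\dR\Gamma(W,K_k\otimes M^l)=\dR\Gamma(Y,J_{k,l}).$$
The right hand side is concentrated in degree two for all $l\ge k_0$. Taking $l$ large, we see that $K_k=\jJ_k[-2]$ for a coherent sheaf $\jJ_k$. Thus for all $k,l\ge k_0$,
\begin{align}\label{sheaf}
h^0(\jJ_k\otimes M^l)=j(k,l),\qquad H^i(W,\jJ_k\otimes M^l)=0\quad(i>0).
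\end{align}
By Castelnuovo-Mumford regularity, $\jJ_k\otimes M^l$ is globally generated for $l\ge k_0+4$. For such $l$, we therefore have $j(k,l)=0$ if and only if $\jJ_k=0$.

Now suppose that $j(k,k)=0$ for some $k\ge k_0+4$. Then $\jJ_k=0$, so $j(l,k)=j(k,l)=0$ for all $l\ge k_0$. Hence $\jJ_l=0$ for all $l\ge k_0$, that is,
$$\dR\Gamma\bigl(W\times W,\ \tT\otimes(M^m\boxtimes M^{-l})\bigr)=0\qquad(l\ge k_0,\ m\in\mathbb{Z}).$$
Any five consecutive powers of $M$ generate $D^b(W)$, and their exterior products generate $D^b(W\times W)$. So $\tT=0$, and $\Phi$ is an equivalence by Lemma~\ref{split}. $\quad\square$

\section{Intersection numbers and derived equivalences}

This section contains the proofs of Theorem~\ref{main2} and Corollary~\ref{main3}.

\subsection{The sheaves $\jJ_k$}

\begin{prop}\label{tor}
Assume that $p_{\ast}\oO_Z=\oO_X$ and $q_{\ast}\oO_Z=\oO_W$. Then for $k\ge k_0$,
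$$\jJ_k\cong q_{\ast}\sHom_Z(p^{\ast}\nN_k,\oO_Z).$$
\end{prop}

\textit{Proof}. We have $Z^{\flat}=Z$, and $\Phi(\oO_W)=\oO_X$ by Lemma~\ref{flat} (i). By adjunction, $\dR g_{\ast}\Psi\cong\dR f_{\ast}$. Together with (\ref{push}), this gives
$$\dR g_{\ast}G\oplus\dR g_{\ast}\Theta G\cong\dR g_{\ast}\Psi\Phi G\cong\dR g_{\ast}G$$
for all $G\in D^b(W)$. A coherent sheaf is not isomorphic to a proper direct summand of itself, so $\dR g_{\ast}\Theta=0$. In particular, $\dR g_{\ast}$ sends the unit $\eta\colon\mathrm{id}\to\Psi\Phi$ to an isomorphism.

We work over $\Spec R\subset Y$, with $l\ge k_0$ and the notation of the proof of Proposition~\ref{middle}. Let $u\colon P_k\to P_l[2]$ belong to the summand $H^2(J_{k,l})$. Its adjoint $\Psi(u)\circ\eta$ factors through $\Theta(M^l)[2]$, and so is killed by $\dR g_{\ast}$. Hence $\dR g_{\ast}\Psi(u)=0$, which means $b_2(u)=0$. By (\ref{ba}), $b_2$ is injective on the other summand. Therefore
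$$H^2(J_{k,l})=\ker b_2.$$
By (\ref{ba}) again, $b_1$ is surjective. As $B_k=0$, the sequence (\ref{les}) gives
$$\ker b_2=\Ext^1_X(N,P_l)=\Hom_X(\nN_k,P_l).$$

These identifications are compatible with restriction in $Y$ and with morphisms $M^l\to M^{l'}$. They glue to an isomorphism of graded modules,
$$\bigoplus_{l\ge k_0}H^0(W,\jJ_k\otimes M^l)\cong\bigoplus_{l\ge k_0}\Hom_Z(p^{\ast}\nN_k,\oO_Z\otimes M^l).$$
The assertion follows by passing to the associated sheaves on $W$. $\quad\square$

\begin{cor}\label{bound}
Assume that $Z$ is pure. Then each $\jJ_k$ is zero or pure of dimension two. Moreover there is a coherent sheaf $\gG$ on $W$, independent of $k$, such that $\jJ_k$ embeds into $\gG^{\oplus e(k)}$. Here $e(k)$ is the degree with respect to $M$ of the two dimensional cycle of $\jJ_k$.
\end{cor}

\textit{Proof}. Let $\iI\subset\oO_Z$ be the ideal of $\Gamma$, which consists of the sections supported over $\Sing Y$. Put $\gG=q_{\ast}(\iI\otimes L)$, with $L$ as in Lemma~\ref{ample}. By purity, every associated point of $\iI$ is the generic point of some $E\times E'$. The associated points of $\gG$ are images of these, so $\gG$ is zero or pure of dimension two.

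The sheaf $\nN_k$ is supported over $\Sing Y$, and is a quotient of some $(L^{-1})^{\oplus n}$. So Proposition~\ref{tor} gives an embedding $\jJ_k\subset\gG^{\oplus n}$, which proves the first assertion.

We now select factors of $\gG^{\oplus n}$ one at a time. Suppose the projection of $\jJ_k$ to the factors selected so far has a non-zero kernel. Then we add a factor to which this kernel maps non-trivially. The image has dimension two, so the degree of the kernel drops by at least one. After at most $e(k)$ steps the kernel has degree zero, and so it vanishes. $\quad\square$

\subsection{Proof of Theorem~\ref{main2}}

Both sides of the inequality are homogeneous of degree four in $M$, so we may assume that $M$ is very ample. Let $c$ be the coefficient of $k^2l^2$ in $j(k,l)$.

\begin{sstep}
We have $4c=\alpha^2-c_1(M)^4$.
\end{sstep}

By the Grothendieck-Riemann-Roch theorem,
$$\ch P_k=\pi_{X\ast}\bigl(\ch(\oO_Z)\,e^{kc_1(M)}\td_W\bigr).$$
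The class $\ch(\oO_Z)$ is $[Z]$ plus terms of higher codimension. Hence $\ch_iP_k$ is a polynomial in $k$ of degree at most $i$, and the coefficient of $k^2$ in $\ch_2P_k$ is $\alpha/2$. In the formula
$$\chi(P_k,P_l)=\sum_{i,i'}(-1)^i\int_X\ch_iP_k\cdot\ch_{i'}P_l\cdot\td_X,$$
only the term $i=i'=2$ can contribute to $k^2l^2$, and it contributes $\alpha^2/4$. The corresponding coefficient of $\chi(M^{l-k})$ is $c_1(M)^4/4$.

\begin{sstep}
If $\Phi$ is an equivalence then $c=0$, and otherwise $c>0$.
\end{sstep}

The first statement holds because $j=0$ for an equivalence. Assume that $\Phi$ is not an equivalence, and fix $l\ge k_0+4$. The proof of Theorem~\ref{main1} shows that $j(l,l)>0$, so $\jJ_l\neq0$. By Corollary~\ref{bound}, $\jJ_l$ has dimension two. Hence
$$j(k,l)=j(l,k)=h^0(\jJ_l\otimes M^k)$$
grows quadratically in $k$. On the other hand, Corollary~\ref{bound} gives
$$j(k,l)=h^0(\jJ_k\otimes M^l)\le e(k)\cdot h^0(\gG\otimes M^l).$$
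So $e(k)$ grows at least quadratically.

By (\ref{sheaf}) and symmetry, the polynomial $j$ has degree at most two in each variable, and $e(k)/2$ is its coefficient of $l^2$. Therefore $e(k)=2ck^2+O(k)$, and we conclude that $c>0$. $\quad\square$

\subsection{Proof of Corollary~\ref{main3}}

Fix a relatively ample line bundle on $\mathcal{W}$, with restrictions $M_t$. Put $\mathcal{Z}=\mathcal{X}\times_{\mathcal{Y}}\mathcal{W}$.

(i) By flatness, the derived restriction of $\dR q_{\ast}\oO_{\mathcal{Z}}$ to $W_t$ is $\dR q_{\ast}\oO_{Z_t}$. By Lemma~\ref{flat} (i), this is the sheaf $\oO_{W_t}\oplus\hH(Z_t)$. So the Hilbert polynomial of $\hH(Z_t)$ is independent of $t$. It vanishes for one $t$ by Lemma~\ref{flat} (iii), hence $Z_t^{\flat}=Z_t$ for all $t$.

Again by flatness, the objects $\Phi_t(M_t^k)$ are the restrictions of one perfect complex on $\mathcal{X}$. So the polynomial (\ref{poly}) is independent of $t$. It vanishes for one $t$, hence for all $t$, and Theorem~\ref{main1} applies.

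(ii) The equality (\ref{poly}) and Step 1 of the proof of Theorem~\ref{main2} hold for the kernel $\oO_{Z_t}$ without any purity assumption. For general $t$, Lemma~\ref{split} gives $\dim\Supp\tT\le3$. So the polynomial (\ref{poly}) has degree at most three, and $\alpha_t^2=c_1(M_t)^4$. Intersection numbers are preserved under specialization, so $\alpha_0^2=c_1(M_0)^4$. Now apply Theorem~\ref{main2}. $\quad\square$

\subsection*{Examples}

(1) Let $X\dashrightarrow W$ be the Mukai flop of a plane $E\subset X$ with normal bundle $\Omega_E$. Then $Z=\Gamma\cup(E\times E')$ is reduced, and $\Gamma$ is the blow-up of $X$ along $E$, with exceptional divisor $D$. Let $\mu$ be the degree of $M$ on a line in $E'$. On $\Gamma$ we have $c_1(M)=-\mu(H+D)$, where $H$ is a $\mathbb{Q}$-divisor on $X$ of degree one on a line in $E$. Then
$$\alpha=\mu^2(H^2-[E])+\mu^2[E]=\mu^2H^2.$$
Also $H^3D=0$, $H^2D^2=-1$, $HD^3=3$ and $D^4=-6$, so
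$$c_1(M)^4=\mu^4(H^4-6+12-6)=\alpha^2.$$
Thus Theorem~\ref{main2} reduces the four dimensional case of~\cite{Ka1}, \cite{Na1} to this computation.

\vspace{3mm}

(2) The following local example shows that hyperplane sections cannot play the role which they have in dimension three. By~\cite{Bri}, the threefold
$$x^2+y^3+z^5+t^{30}=0$$
has a small resolution $V$, in which $\{t=0\}$ is the minimal resolution of the $E_8$ singularity. Let $C\subset V$ be the exceptional curve. Define $X\subset V\times V$ by $t_1=z_2^2$ and $t_2=z_1^2$. It maps to
$$Y=\{x_1^2+y_1^3+z_1^5+z_2^{60}=x_2^2+y_2^3+z_2^5+z_1^{60}=0\}\subset\mathbb{C}^6.$$
The fiber over the origin is $C\times C$, which has $64$ components. Along this fiber the two equations of $X$ have differentials $dt_1$ and $dt_2$, so $X$ is smooth near it. The exceptional locus lies in $(C\times C')\cup(C'\times C)$, where $C'\subset V$ is the curve $z=t=0$. Hence $X\to Y$ is a crepant small resolution near the origin.

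Let $C_0\subset C$ be the component of multiplicity six in the fundamental cycle. At its generic point we have $x,y,z\in(u^6,t)$, where $u=t=0$ defines $C_0$. Let $\nu\ge1$ be the order of the maximal ideal of $0\in Y$ along $C_0\times C_0$. The equations of $X$ give $\nu\ge\min(6,2\nu)$, so $\nu\ge6$. The blow-up of $C_0\times C_0$ has log discrepancy two. Therefore $(Y,Y_0)$ is not log canonical for any hyperplane section $0\in Y_0\subset Y$.

\section{Some technical lemmas}

\subsection{Proof of Lemma~\ref{split}}

Put $\pP=\oO_{Z'}$. The right and left adjoints of $\Phi$ have kernels $\pP^{\vee}\otimes\omega_W[4]$ and $\pP^{\vee}\otimes\omega_X[4]$. Both canonical bundles are pulled back from $Y$, so $\pP\otimes\omega_W^{-1}\cong\pP\otimes\omega_X^{-1}$. Dualizing, we see that the two adjoint kernels are isomorphic.

Let $\mathcal{A}$ be the kernel of $\Psi\Phi$. Units and counits of Fourier-Mukai functors are induced by morphisms of kernels~\cite{CW}, \cite{AL}. So the unit of one adjunction and the counit of the other give morphisms
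$$\oO_{\Delta}\lr\mathcal{A}\lr\oO_{\Delta}.$$
Over the smooth locus of $Y$, the kernel $\pP$ is the graph of an isomorphism, and both morphisms are invertible there. Their composition is therefore a non-zero scalar. This gives the decomposition, and the statement on the support of $\tT$.

If $\tT=0$, then $\Phi$ is fully faithful. By~\cite[Theorem 3.3]{Br1}, a fully faithful functor from a non-zero triangulated category to an indecomposable one is an equivalence if it has isomorphic left and right adjoints. As $X$ is connected, $D^b(X)$ is indecomposable. $\quad\square$

\subsection{Proof of Lemma~\ref{dual}}

Since $f^!\oO_Y=\oO_X$, Grothendieck duality gives
$$\dR\sHom\bigl(\dR f_{\ast}\dR\sHom(\Phi F,\Phi G),\oO_Y\bigr)\cong\dR f_{\ast}\dR\sHom(\Phi G,\Phi F),$$
and similarly for $g$. Put $Q=\dR g_{\ast}\dR\sHom(G,F)\otimes A$. Applying (\ref{dec}) to both sides, we get
$$Q\oplus\dR\Hom_A(J(F,G)\otimes A,A)\cong Q\oplus(J(G,F)\otimes A).$$
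The bounded derived category of finitely generated $A$-modules is idempotent complete, and its endomorphism rings are finite over the complete local ring $A$. So it is a Krull-Schmidt category, and we may cancel $Q$. $\quad\square$

\subsection{Proof of Lemma~\ref{flat}}

(i) Take affine open subsets $Y_1\subset Y$ and $W_1\subset g^{-1}(Y_1)$, and put $U=f^{-1}(Y_1)\times W_1$. Then $H^i(U,\oO_U)=0$ for $i>0$, and every coherent sheaf on $U$ has $H^i=0$ for $i>2$. The ideal $I$ of $Z\cap U$ is generated by functions pulled back from $Y_1\times Y_1$. So it is a quotient of a free sheaf, and $H^2(U,I)=0$. Hence $H^i(U,\oO_Z)=0$ for $i>0$. The same argument applies to $p$.

(ii) The fibers of $q$ have dimension at most two, so $R^2q_{\ast}$ is right exact. By (i) it vanishes on $q^{\ast}\hH$ for any coherent sheaf $\hH$ on $W$. The ideal $\bB$ is a successive extension of quotients of such sheaves, so $R^2q_{\ast}\bB=0$. With (i), this gives $R^iq_{\ast}\oO_{Z^{\flat}}=0$ for $i>0$.

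By construction, the map $q^{\ast}\hH(Z^{\flat})\to\oO_{Z^{\flat}}$ is zero. It is adjoint to the inclusion of $\hH(Z^{\flat})$, so $\hH(Z^{\flat})=0$. Finally, suppose $\hH(Z')=0$ and $Z'\subset Z^{(i)}$. Then $\hH(Z^{(i)})$ restricts to zero on $Z'$, so $Z'\subset Z^{(i+1)}$. By induction $Z'\subset Z^{\flat}$.

(iii) The fibers of $q$ are connected and proper, and each of them meets $\Gamma$. So a local section of $\hH(Z)$ vanishes at every closed point of $Z$ where it is defined. If $Z$ is reduced, it is zero.

If $\oO_Z$ is the kernel of an equivalence, then it also gives an equivalence in the opposite direction. So $\dR p_{\ast}\oO_Z$ and $\dR q_{\ast}\oO_Z$ are indecomposable. They have $\oO_X$ and $\oO_W$ as direct summands, and the assertion follows. $\quad\square$

\subsection{Proof of Lemma~\ref{ample}}

We use relative Serre vanishing for finitely many sheaves, together with the standard fact that
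\begin{align}\label{bc}
p_{\ast}(q^{\ast}\hH\otimes M^k)=f^{\ast}g_{\ast}(\hH\otimes M^k)\qquad(k\gg0)
\end{align}
for a fixed coherent sheaf $\hH$ on $W$.

(i) Apply $\dR p_{\ast}(-\otimes M^k)$ to $0\to\bB\to\oO_Z\to\oO_{Z^{\flat}}\to0$, and use (\ref{bc}) for $\hH=\oO_W$.

(ii) By the construction of $\bB$ and (\ref{bc}), for $k\gg0$ the sheaf $B_k$ is a successive extension of quotients of sheaves $f^{\ast}Q$, where $Q$ is coherent and supported on $\Sing Y$. We have
$$f_{\ast}\sHom(f^{\ast}Q,P_l)=\sHom(Q,S_l)=0,$$
because $S_l$ is torsion free. The assertion follows by left exactness.

(iii) Let $\kK=\dL(f\times g)^{\ast}\oO_{\Delta_Y}$. Its cohomology sheaves are coherent and supported on $Z$, and
$$\dL f^{\ast}\dR g_{\ast}M^k\cong\dR\pi_{X\ast}(\kK\otimes M^k).$$
Only finitely many cohomology sheaves of $\kK$ can contribute to the degree $-1$ part of the right hand side. So for $k\gg0$,
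$$\nN_k\cong\pi_{X\ast}(H^{-1}(\kK)\otimes M^k).$$
Choose a line bundle $L$ on $X$ and a surjection $(L^{-1}\boxtimes M^{-a})^{\oplus r}\to H^{-1}(\kK)$. For $k\gg0$, it induces a surjection
$$L^{-1}\otimes H^0(W,M^{k-a})^{\oplus r}\lr\nN_k.\quad\square$$

\end{document}
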